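\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pp}{{\mathbb P}}

\begin{document}

\title{Hardy Spaces and Determinantal Representations of Hyperbolic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shamovich and Vinnikov proved that an irreducible hyperbolic curve in $\pp^d$ has a torus of very reasonable Hermitian Livsic-type determinantal representations. These are definite exactly at the subspaces of hyperbolicity, and real symmetric at the two-torsion points of the torus. We give a short proof. The matrices are the finite rank operators $2i(x_jPx_k-x_kPx_j)$, where the $x_j$ are the coordinates along the real locus and $P$ is the orthogonal projection onto the Hardy space of one half of the curve. The argument uses no theta functions, no Riemann--Roch theorem and no Ulrich sheaves.
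\end{abstract}

\maketitle

\section{Introduction}

A linear pencil of Hermitian matrices that contains a definite matrix has a hyperbolic determinant. Lax \cite{Lax} conjectured that in three variables every hyperbolic form arises in this way, and with real symmetric matrices. Helton and Vinnikov \cite{HV} proved this, see also \cite{LPR}. Shamovich and Vinnikov \cite[Thm.\ 7.2]{SV} then extended the result to curves in $\pp^d$, where the pencil is replaced by a Livsic-type tensor. Their proof develops Bezoutians on a compact Riemann surface. It rests on theta functions, the prime form, and the analysis of the real Jacobian in \cite{Vin}.

For plane curves there are more elementary proofs of the Hermitian statement \cite{PV,GKVW,Kne} and an algebraic proof of the real symmetric one \cite{Han}. For arbitrary $d$, the simplest existence proof that we know is due to Hanselka and Kummer \cite[Sec.\ 11]{HK}. They obtain a positive Ulrich line bundle from the codifferent, the $2$-divisibility of the Jacobian and a count of sections. They then pass to matrices by the correspondence of Kummer and Shamovich \cite{KS}. The recent extension to secant varieties \cite{AKP} uses theta characteristics and Ulrich sheaves as well.

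Both \cite{SV} and \cite{HK} have to find a special line bundle on the compact curve. In this paper we work on one half of the curve, where nothing has to be found. Take \emph{any} positive weight on the real locus, and let $P$ be the orthogonal projection onto the closure of the functions holomorphic on the half. Then
\[
\gamma_{jk}=2i\,(x_jPx_k-x_kPx_j)
\]
is a Hermitian representation. It degenerates on the curve because $x\wedge x=0$. It is definite because multiplication by an inner function preserves the Hardy space. It is real as soon as a suitable conjugation exchanges $P$ and $1-P$.

Several ingredients have a history. Expressions of the form $\frac1i(A_1A_2^*-A_2A_1^*)$ are basic to Livsic's theory of commuting nonselfadjoint operators \cite{LKMV}. Agler and McCarthy \cite{AM}, and after them Pal and Shalit \cite{PS}, obtained determinantal equations of distinguished plane curves from the defect space of an isometry on a Hardy space. This is the closest precedent for our construction; see also \cite{Yak}. The Cauchy kernels used in \cite{SV} are known to be reproducing kernels of Hardy spaces \cite{Fay,AV}. What we add is that the displayed formula proves the theorem directly, for all $d$, for singular curves, and with real symmetric matrices.

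In Section \ref{sec:chow} we recall the definitions and reduce the verification of a representation to a bound on its size. In Section \ref{sec:inner} we translate hyperbolicity into inner functions. Both sections reprove, in the form that we need, elementary facts also found in \cite{SV}. In Section \ref{sec:hermitian} we construct the Hermitian representations, with Cauchy's theorem as the only tool from function theory. In Section \ref{sec:real} we make them real. Here we quote one textbook theorem, the triviality of line bundles on a non-compact Riemann surface. The main theorem is assembled in Section \ref{sec:main}, where we also check that the parametrization is injective.

Curves are reduced and projective, of pure dimension one, and are identified with their complex points. We write $x_0,\ldots,x_d$ for the coordinates dual to the standard basis $e_0,\ldots,e_d$ of $\C^{d+1}$, $d\geq2$. A real curve $C\subset\pp^d$ is \emph{hyperbolic} with respect to a real $(d-2)$-plane $U$ if $U\cap C=\emptyset$ and every real hyperplane through $U$ meets $C$ in real points only.

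\section{Determinantal Representations and the Chow Form} \label{sec:chow}

Let $\gamma=\sum_{j<k}\gamma_{jk}\,e_j\wedge e_k$ with $\gamma_{jk}=-\gamma_{kj}\in M_m(\C)$. For linear forms $a=\sum a_jx_j$ and $b=\sum b_jx_j$ put
\[
\gamma(a,b)=\sum_{j<k}(a_jb_k-a_kb_j)\gamma_{jk}.
\]
For a $(d-2)$-plane $U=\{a=b=0\}$, the matrix $\gamma(U)$ is the wedge product of $\gamma$ with a basis of $U$. It equals $\gamma(a,b)$ up to a non-zero factor, which is real when the basis and $a,b$ are real.

For $\mu\in\pp^d$ let $N(\mu)\subset\C^m$ be the kernel of $\gamma\wedge\mu$, i.e., the common kernel of the matrices $\mu_j\gamma_{kl}+\mu_k\gamma_{lj}+\mu_l\gamma_{jk}$. Taking $\mu$ as a basis vector shows that
\begin{equation} \label{eq:kernel}
N(\mu)=\bigcap_{a(\mu)=b(\mu)=0}\ker\gamma(a,b).
\end{equation}
The set $D(\gamma)=\{\mu \mid N(\mu)\neq0\}$ is defined by minors, so it is Zariski closed.

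\begin{definition}[\cite{SV}]
The tensor $\gamma$ is \emph{non-degenerate} if $\det\gamma(a,b)\not\equiv0$. It is a \emph{Livsic-type determinantal representation} of a curve $C$ if moreover $D(\gamma)=C$. Such a representation is \emph{very reasonable} if $m=\sum n_j\deg C_j$, where the $C_j$ are the irreducible components of $C$ and $n_j$ is the generic value of $\dim N(\mu)$ on $C_j$. It is \emph{Hermitian}, or \emph{real symmetric}, if all the $\gamma_{jk}$ are.
\end{definition}

Let $C$ be irreducible of degree $n$. Recall that the pairs $(a,b)$ with a common zero on $C$ form the zero set $Z$ of an irreducible polynomial $R(a,b)$, the Chow form, which is homogeneous of degree $n$ in each of $a$ and $b$ \cite[Ch.\ 3, Sec.\ 2]{GKZ}.

\begin{prop} \label{prop:criterion}
Suppose that $\gamma$ is non-degenerate, that $m\leq n$, and that $D(\gamma)\cap C$ is infinite. Then $m=n$, $\det\gamma(a,b)$ is a non-zero constant multiple of $R(a,b)$, and $\gamma$ is a very reasonable representation of $C$.
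\end{prop}
\begin{proof}
Since $D(\gamma)$ is closed, it contains $C$. By \eqref{eq:kernel} the polynomial $\det\gamma(a,b)$ vanishes on $Z$, so $R$ divides it. Comparing degrees gives the first two claims. Through a point $\mu\notin C$ there is a $(d-2)$-plane that misses $C$, so $N(\mu)=0$ by \eqref{eq:kernel}. Thus $D(\gamma)=C$. If $\dim N(\mu)\geq2$ everywhere on $C$, then $\gamma(a,b)$ has corank at least two on $Z$, and all first derivatives of $R$ vanish on $Z$. This is impossible for an irreducible polynomial. Hence $\dim N(\mu)=1$ generically on $C$.
\end{proof}

\begin{prop} \label{prop:converse}
Let $\gamma$ be a Hermitian representation of a real curve $C$. If $U$ is real and $\gamma(U)$ is definite, then $C$ is hyperbolic with respect to $U$.
\end{prop}
\begin{proof}
By \eqref{eq:kernel} we have $U\cap C=\emptyset$. Let $\mu\in C$ lie on a real hyperplane $\{a=0\}$ through $U$. Write $U=\{a=b=0\}$ with $b$ real, and scale $\mu$ so that $b(\mu)=1$. Then $x_j-\mu_jb$ vanishes at $\mu$, so $\gamma(a,x_j)-\mu_j\gamma(a,b)$ is singular. Since $\gamma(a,x_j)$ is Hermitian and $\gamma(a,b)$ is definite, every $\mu_j$ is real.
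\end{proof}

\section{Hyperbolicity and Inner Functions} \label{sec:inner}

From here on, unless stated otherwise, $C$ is an irreducible real curve of degree $n$, hyperbolic with respect to $V$. We choose real coordinates with $V=\{x_0=x_1=0\}$. Let $\iota\colon X\to C$ be the normalization and let $\tau$ be the anti-holomorphic involution of $X$ induced by complex conjugation. Its fixed set $\Gamma$ is a disjoint union of analytic circles.

\begin{lem} \label{lem:inner}
Let $C$ be hyperbolic with respect to $U=\{a=b=0\}$, with $a,b$ real. Then the meromorphic function $f=(a+ib)/(a-ib)$ on $X$ has degree $n$, we have $\Gamma=\{|f|=1\}$, and $df$ has no zero on $\Gamma$. The connected components of $X\setminus\Gamma$ are $\{|f|<1\}$ and $\{|f|>1\}$.
\end{lem}
\begin{proof}
The degree is $n$ because $U\cap C=\emptyset$. We have $|f(p)|=1$ exactly when $\iota(p)$ lies on a real hyperplane through $U$, that is, when $\iota(p)$ is real. This holds on $\Gamma$. Off $\Gamma$ it can hold only at the finitely many points over singularities of $C$. But $f$ is open, so $\{|f|=1\}$ has no isolated points, and therefore it equals $\Gamma$. At a critical point of $f$ this level set would not be a smooth arc. Finally, $\tau$ exchanges $\{|f|<1\}$ and $\{|f|>1\}$. So each is homeomorphic to the interior of the connected bordered surface $X/\tau$, and is connected.
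\end{proof}

We apply this to $V$ and set
\[
\sigma=x_0-ix_1,\qquad \theta=\frac{x_0+ix_1}{x_0-ix_1},\qquad Y=\{p\in X \mid |\theta(p)|\leq1\}.
\]
We orient $\Gamma$ as the boundary of $Y$. Then $\theta$ maps $\Gamma$ onto the unit circle as an orientation preserving $n$-sheeted covering. Let $A$ be the ring of functions on $Y$ that extend holomorphically to a neighborhood of $Y$. The zeros of $\sigma$ are poles of $\theta$, so
\begin{equation} \label{eq:inA}
a/\sigma\in A\quad\text{for every linear form } a.
\end{equation}

\section{The Hardy Space and Hermitian Representations} \label{sec:hermitian}

For $p\in\Gamma$ choose real homogeneous coordinates $x(p)$ of $\iota(p)$ with $x_0^2+x_1^2=1$, fixing the sign measurably. Every linear form thus becomes a bounded function on $\Gamma$, and real forms become real functions. On $\Gamma$ we have $|\sigma|=1$ and $\bar\sigma=\sigma\theta$.

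A \emph{weight} is a measure $w$ on $\Gamma$ with a positive continuous density with respect to $|d\theta|$. Fix a weight $w$. Let $H$ be the closure of $A$ in $L^2(w)$ and let $P$ be the orthogonal projection onto $H$. We identify bounded functions with their multiplication operators and define
\[
G(a,b)=2i\,(aPb-bPa),\qquad K=\sigma H\ominus\bar\sigma H=\sigma(H\ominus\theta H).
\]
For real $a,b$ the operator $G(a,b)$ is self-adjoint, and
\begin{equation} \label{eq:difference}
G(a,b)=cP\bar c-\bar cPc,\qquad\text{where } c=a-ib.
\end{equation}
In particular $G(x_0,x_1)=\sigma P\bar\sigma-\bar\sigma P\sigma$ is the orthogonal projection onto $K$.

\begin{lem} \label{lem:finite}
We have $1\leq\dim K\leq n$, and the range of every $G(a,b)$ lies in $K$.
\end{lem}
\begin{proof}
The function $\theta$ has $n$ zeros counted with multiplicity, so $\theta A$ has codimension at most $n$ in $A$. Hence the closed subspace $\theta H$ has codimension at most $n$ in $H$. The continuous functional $h\mapsto\int_\Gamma h\,d\theta/\theta$ vanishes on $\theta H$ by Cauchy's theorem, and equals $2\pi in$ at $h=1$. So $\theta H\neq H$.

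For the second claim we may take $a,b$ real. By \eqref{eq:inA} we have $aH,bH\subset\sigma H$, so the range of $G(a,b)$ lies in $\sigma H$. If $g\in\bar\sigma H$, then $ag,bg\in H$, again by \eqref{eq:inA}, and so $G(a,b)g=2i(abg-bag)=0$. By self-adjointness the range is orthogonal to $\bar\sigma H$.
\end{proof}

Choose an orthonormal basis $u_1,\ldots,u_m$ of $K$. Let $\gamma=\gamma^w$ be the tensor for which $\gamma(a,b)$ is the matrix of $G(a,b)|_K$ in this basis.

\begin{prop} \label{prop:hermitian}
For every weight $w$, the tensor $\gamma$ is a very reasonable Hermitian representation of $C$ of size $n$, with $\gamma_{01}=I$. For a real $(d-2)$-plane $U$, the matrix $\gamma(U)$ is definite if and only if $C$ is hyperbolic with respect to $U$.
\end{prop}
\begin{proof}
We have seen that $\gamma$ is Hermitian and that $\gamma_{01}=I$, so $\gamma$ is non-degenerate. Multiplication operators commute, hence
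\[
x_jG(x_k,x_l)+x_kG(x_l,x_j)+x_lG(x_j,x_k)=0.
\]
Apply this to $u_1,\ldots,u_m$. For the row vector $u=(u_1,\ldots,u_m)$ and almost every $p\in\Gamma$ we obtain
\[
u(p)\bigl(x_j(p)\gamma_{kl}+x_k(p)\gamma_{lj}+x_l(p)\gamma_{jk}\bigr)=0.
\]
The matrix in parentheses is Hermitian, so
\begin{equation} \label{eq:null}
u(p)^*\in N(\iota(p))\quad\text{for almost every } p\in\Gamma.
\end{equation}
Since $K\neq0$, we have $u(p)\neq0$ on a set of positive measure. Thus $D(\gamma)\cap C$ is infinite, and Proposition \ref{prop:criterion} gives the first assertion.

Now let $C$ be hyperbolic with respect to $U=\{a=b=0\}$, with $a,b$ real, and let $f$ be as in Lemma \ref{lem:inner}. After replacing $b$ by $-b$ if necessary, we have $\{|f|\leq1\}=Y$. Then $f\in A$ and $|f|=1$ on $\Gamma$, so $fP\bar f$ is the orthogonal projection onto $fH\subset H$. Since $\bar c=cf$ on $\Gamma$, \eqref{eq:difference} gives
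\[
G(a,b)=c\,(P-fP\bar f)\,\bar c\geq0.
\]
Moreover $\gamma(a,b)$ is invertible, because $R(a,b)\neq0$. So it is definite. The converse is Proposition \ref{prop:converse}.
\end{proof}

\begin{ex}
For the conic $x_2^2=x_0^2+x_1^2$ take $x=(\cos t,\sin t,1)$, $z=e^{it}$ and $w=dt/2\pi$. Then $\sigma=z^{-1}$, $\theta=z^2$, and $H$ is the Hardy space of the disc. In the basis $z^{-1},1$ of $K$,
\[
\gamma_{01}=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\gamma_{02}=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
\gamma_{12}=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
\]
\end{ex}

\section{Conjugation and Real Symmetric Representations} \label{sec:real}

We quote the following theorem \cite[Thm.\ 30.3]{For}: \emph{every holomorphic line bundle on a non-compact Riemann surface is holomorphically trivial.} We apply it to $X\setminus\theta^{-1}(\infty)$, which contains $Y$. The canonical bundle gives a holomorphic differential $\omega$ with no zeros on $Y$. The bundle of a point $p\in Y$ gives a function $y_p\in A$ whose only zero is a simple one at $p$.

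Every non-zero element of $A$ is a unit times a finite product of functions $y_p$. A maximal ideal of $A$ therefore contains some $y_p$, and so equals $y_pA=\{h \mid h(p)=0\}$. Thus an ideal with no common zero on $Y$ is all of $A$.

The next lemma is a case of the converse of Cauchy's theorem due to Read \cite{Read}, see also \cite{Roy}. We prove it by Lagrange interpolation along the fibers of $\theta$, as in Euler's formula for the codifferent.

\begin{lem} \label{lem:cauchy}
Let $\omega$ be a differential that is holomorphic near $Y$ and has no zeros on $Y$. A function $g\in L^2(w)$ lies in $H$ if and only if $\int_\Gamma gh\,\omega=0$ for all $h\in A$.
\end{lem}
\begin{proof}
Necessity is Cauchy's theorem. Suppose that the integrals vanish. It suffices to show that the ideal $\mathcal I=\{\phi\in A \mid \phi g\in H\}$ has no common zero on $Y$.

Let $y\in A$. For $q$ near $Y$, let $q=q_1,q_2,\ldots,q_n$ be the fiber of $\theta$ through $q$, listed with multiplicities. Put
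\[
L(t,q)=\prod_{j=2}^n\bigl(t-y(q_j)\bigr)=\sum_{k=0}^{n-1}h_k(q)t^k,\qquad
\phi(q)=L(y(q),q)\,\frac{\omega}{d\theta}(q).
\]
Each $h_k$ is a polynomial in $y(q)$ and the elementary symmetric functions of $y(q_1),\ldots,y(q_n)$, so $h_k\in A$. Near a point $p\in Y$ choose a coordinate $\zeta$ with $\theta=\theta(p)+\zeta^e$. There $\omega/d\theta$ has a pole of order exactly $e-1$. It is cancelled by the $e-1$ factors $y(\zeta)-y(\varepsilon\zeta)$ of $L(y(q),q)$, where $\varepsilon^e=1$ and $\varepsilon\neq1$. Hence $\phi\in A$. If $y=y_p$, these factors have simple zeros at $p$ and the other factors have non-zero limits, so $\phi(p)\neq0$.

It remains to see that $\phi\in\mathcal I$. For distinct points $p,q$ of one fiber we have $L(y(p),q)=0$. Hence, almost everywhere on $\Gamma$,
\[
\phi g=\sum_{k=0}^{n-1}y^k\cdot(F_k\circ\theta),\qquad\text{where } F_k(z)=\sum_{\theta(q)=z}\Bigl(gh_k\frac{\omega}{d\theta}\Bigr)(q).
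\]
The function $F_k$ is square integrable on the unit circle, and for $l\geq0$
\[
\int_{|z|=1}F_k(z)z^l\,dz=\int_\Gamma gh_k\theta^l\,\omega=0.
\]
So $F_k$ is an $L^2$-limit of polynomials in $z$. Therefore $F_k\circ\theta\in H$, and $\phi g\in H$.
\end{proof}

\begin{prop} \label{prop:real}
Let $\omega$ be as in Lemma \ref{lem:cauchy} and let $w=|\omega|$. Then $\gamma^w$ is real symmetric in a suitable orthonormal basis of $K$.
\end{prop}
\begin{proof}
Write $\omega=\rho|\omega|$ along $\Gamma$, with $|\rho|=1$, and put $Jg=\overline{\rho g}$. This is an anti-unitary involution of $L^2(w)$ that commutes with real functions, and $\langle h,Jg\rangle=\int_\Gamma gh\,\omega$. Lemma \ref{lem:cauchy} says that $JH=H^\perp$, that is, $JPJ=1-P$. So for real $a,b$
\[
JG(a,b)J=-2i\bigl(a(1-P)b-b(1-P)a\bigr)=G(a,b).
\]
In particular $J$ preserves $K$, the range of $G(x_0,x_1)$. Choose an orthonormal basis of $K$ consisting of vectors fixed by $J$. In this basis the Hermitian matrices $\gamma_{jk}$ are real.
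\end{proof}

\begin{rem}
For a smooth plane curve the quoted theorem is not needed. Let $y=x_2/\sigma$, and let $Q(\theta,y)=0$ be the affine equation of $C$, monic in $y$. Then $\omega=d\theta/\partial_yQ$ has no zeros or poles on $Y$, and this $y$ gives $\phi=1$ in the proof of Lemma \ref{lem:cauchy}. So the explicit weight $|d\theta/\partial_yQ|$ produces the matrices in Lax's conjecture.
\end{rem}

\section{Hyperbolic Curves and the Torus $\T_0$} \label{sec:main}

The torus $\T_0$ of \cite{Vin,SV} is the identity component of the subgroup $\{\zeta+\bar\zeta=0\}$ of the Jacobian of $X$. Its points are regarded as flat unitary line bundles on $X$.

Fix $\omega$ as in Section \ref{sec:real}. By the theorem quoted there, each $\chi\in\T_0$ has a holomorphic section $s$ near $Y$ with no zeros. We define $\gamma^\chi$ to be the tensor of the weight
\[
w_\chi=|s|^2|\omega|.
\]
Any other such section is $vs$ with $v$ a unit of $A$. Multiplication by $v$ is a unitary map $L^2(|v|^2w_\chi)\to L^2(w_\chi)$ that carries $H$ onto $H$ and commutes with the linear forms. So $\gamma^\chi$ does not depend on $s$, up to the choice of an orthonormal basis of $K$.

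We can now prove \cite[Thm.\ 7.2]{SV}.

\begin{thm} \label{thm:main}
Let $C\subset\pp^d$ be an irreducible real curve, possibly singular, that is hyperbolic with respect to some real $(d-2)$-plane. For every $\chi\in\T_0$, the tensor $\gamma^\chi$ is a very reasonable Hermitian Livsic-type determinantal representation of $C$ of size $\deg C$. For every real $(d-2)$-plane $U$, the matrix $\gamma^\chi(U)$ is definite if and only if $C$ is hyperbolic with respect to $U$. If $\chi$ is two-torsion, for instance trivial, then $\gamma^\chi$ is real symmetric in a suitable orthonormal basis.
\end{thm}
\begin{proof}
The first two assertions are Proposition \ref{prop:hermitian}. If $\chi^2$ is trivial, then $s^2$ is a unit of $A$ and $w_\chi=|s^2\omega|$. Apply Proposition \ref{prop:real} to the differential $s^2\omega$.
\end{proof}

\begin{cor}
Every real curve, irreducible or not, that is hyperbolic with respect to $V$ has a very reasonable real symmetric representation $\gamma$ with $\gamma(V)$ definite.
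\end{cor}
\begin{proof}
Each irreducible component misses $V$ and meets every real hyperplane through $V$. It thus has infinitely many real points, so it is real, and it is hyperbolic with respect to $V$. Take the direct sum of real symmetric representations of the components, each with $\gamma_{01}=I$. The space $N(\mu)$ of the sum is the direct sum of those of the summands, so the sum is a very reasonable representation of the whole curve.
\end{proof}

We close with a supplement, not used above, which shows that the family is not redundant. It is a variant of the classification of bundle shifts by Abrahamse and Douglas \cite{AD}.

First note that $\chi\in\T_0$ is determined by its restriction to $Y$ as a flat bundle. Indeed, for characters of $H_1(X,\Z)$ the equation $\zeta+\bar\zeta=0$ reads $\chi\circ\tau_*=\chi$. So $\T_0$ consists of the exponentials of the $\tau$-invariant classes in $H^1(X,\R)$. These classes are pulled back from $Y$ by the folding map $X\to X/\tau=Y$.

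\begin{prop}
If $\chi,\chi'\in\T_0$ and $\gamma^{\chi'}=S\gamma^\chi T$ for invertible matrices $S,T$, then $\chi=\chi'$.
\end{prop}
\begin{proof}
Primes refer to $\chi'$; the set $H$ is the same for both weights. Since $\gamma_{01}=I$ for both tensors, $T=S^{-1}$. Since both are Hermitian, we may replace $S$ by its unitary polar factor. So there are orthonormal bases $u,u'$ of $K,K'$ in which the tensors coincide.

The algebra $B=\bigcup_k\theta^{-k}A$ contains the functions $x_j/\sigma$ on $\Gamma$ and their conjugates $x_j/(\sigma\theta)$. These separate all but finitely many points of $\Gamma$, so $B$ is dense in $L^2$ by the Stone--Weierstrass theorem. If $g\in\bigcap_k\theta^kH$, then $\int_\Gamma gh\,d\theta=0$ for all $h\in B$, so $g=0$. Consequently the functions $\theta^ku_r$ with $k\geq0$ form an orthonormal basis of $\sigma H$, and those with $k\in\Z$ form one of $L^2(w_\chi)$. The same holds for $u'$.

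In particular $u\neq0$ almost everywhere. Since $N(\mu)$ is generically a line, \eqref{eq:null} gives $u'=\varphi u$ for a measurable function $\varphi$. Multiplication by $\varphi$ is then the unitary map $L^2(w_\chi)\to L^2(w_{\chi'})$ that sends $\theta^ku_r$ to $\theta^ku_r'$. Hence $\varphi H=H$, so $\varphi^{\pm1}\in H$, and $\psi=\varphi s'/s$ has modulus one almost everywhere on $\Gamma$.

Let $\nu_p$ be the harmonic measure of an interior point $p$ of $Y$. It has a continuous density, as $\Gamma$ is analytic. Each $h\in H$ extends holomorphically to the interior by $h(p)=\int h\,d\nu_p$. The relations
\[
h_1(p)h_2(p)=\int h_1h_2\,d\nu_p,\qquad |h\,(s'/s)^{\pm1}|(p)\leq\int|h\,(s'/s)^{\pm1}|\,d\nu_p
\]
hold on $A$, and so on $H$ by continuity. They give $|\psi|\leq1$ and $|1/\psi|\leq1$ inside $Y$. Thus $\psi$ is a holomorphic section of $\chi'\chi^{-1}$ of modulus one, hence a flat section. So $\chi$ and $\chi'$ agree on $Y$.
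\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M. B. Abrahamse and R. G. Douglas, \emph{A class of subnormal operators related to multiply-connected domains}, Adv. Math. 19 (1976), 106--148.

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Distinguished varieties}, Acta Math. 194 (2005), 133--153.

\bibitem{AKP} D. Agostini, M. Kummer and J. Park, \emph{Ulrich sheaves and determinantal representations for higher secant varieties of curves}, arXiv:2607.22247.

\bibitem{AV} D. Alpay and V. Vinnikov, \emph{Indefinite Hardy spaces on finite bordered Riemann surfaces}, J. Funct. Anal. 172 (2000), 221--248.

\bibitem{Fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{For} O. Forster, \emph{Lectures on Riemann Surfaces}, Grad. Texts in Math. 81, Springer, 1981.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

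\bibitem{GKVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, \emph{Stable and real-zero polynomials in two variables}, arXiv:1306.6655.

\bibitem{Han} C. Hanselka, \emph{Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, J. Algebra 487 (2017), 340--356.

\bibitem{HK} C. Hanselka and M. Kummer, \emph{Positive Ulrich sheaves}, arXiv:2008.00201.

\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem{Kne} G. Knese, \emph{Determinantal representations of semi-hyperbolic polynomials}, arXiv:1308.6556.

\bibitem{KS} M. Kummer and E. Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, arXiv:1507.06760.

\bibitem{Lax} P. D. Lax, \emph{Differential equations, difference equations and matrix theory}, Comm. Pure Appl. Math. 11 (1958), 175--194.

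\bibitem{LPR} A. S. Lewis, P. A. Parrilo and M. V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.

\bibitem{LKMV} M. S. Liv\v{s}ic, N. Kravitsky, A. S. Markus and V. Vinnikov, \emph{Theory of Commuting Nonselfadjoint Operators}, Kluwer, 1995.

\bibitem{PS} S. Pal and O. M. Shalit, \emph{Spectral sets and distinguished varieties in the symmetrized bidisc}, arXiv:1310.2769.

\bibitem{PV} D. Plaumann and C. Vinzant, \emph{Determinantal representations of hyperbolic plane curves: an elementary approach}, arXiv:1207.7047.

\bibitem{Read} A. H. Read, \emph{A converse of Cauchy's theorem and applications to extremal problems}, Acta Math. 100 (1958), 1--22.

\bibitem{Roy} H. L. Royden, \emph{The boundary values of analytic and harmonic functions}, Math. Z. 78 (1962), 1--24.

\bibitem{SV} E. Shamovich and V. Vinnikov, \emph{Livsic-type determinantal representations and hyperbolicity}, arXiv:1410.2826.

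\bibitem{Vin} V. Vinnikov, \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. 296 (1993), 453--479.

\bibitem{Yak} D. V. Yakubovich, \emph{Real separated algebraic curves, quadrature domains, Ahlfors type functions and operator theory}, arXiv:math/0510466.

\end{thebibliography}

\end{document}
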